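# Short proofs of the Pasnicu–Perera theorems on interpolation and comparison in the Cuntz semigroup

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pasnicu and Perera proved that the Cuntz semigroup of a C\*-algebra with the ideal property has weak Riesz interpolation by projections. They also proved that certain algebras with the ideal property have weak strict comparison. We prove both results from the definitions, each from one short lemma. The comparison theorem comes out stronger: almost unperforation suffices, and the hypotheses on ideals, projections, extremal quasitraces and AH structure can be dropped.

## 1. Statements and previous work

### Definitions

Ideals are closed and two-sided. For positive matrices $a,b$ over a C\*-algebra $A$, write $a\precsim b$ if $v_kbv_k^*\to a$ for some rectangular matrices $v_k$ over $A$. The Cuntz semigroup $W(A)$ consists of the resulting equivalence classes $\langle a\rangle$. It is ordered by $\precsim$, its addition is given by $\oplus$, and $0$ is its least element. It is *almost unperforated* if $nx\le my$ with $n>m\geq 1$ implies $x\le y$.

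The algebra $A$ has the *ideal property* if each ideal is generated by its projections.

As in [PP], a *dimension function* is an additive order-preserving map $W(A)\to[0,\infty]$. For unital $A$, let $QT(A)$ be the compact set of normalized quasitraces. Each $\tau\in QT(A)$ gives a finite-valued, lower semicontinuous dimension function $d_\tau(a)=\lim_n\tau(a^{1/n})$ [BH].

A unital $A$ with $QT(A)\ne\emptyset$ has *weak strict comparison* [PP, Definition 3.1] if $a\precsim b$ whenever both of the following hold:

* **(W1)** $d_\tau(a)<d_\tau(b)$ for every $\tau\in QT(A)$;
* **(W2)** $d(a)<1$ for every dimension function $d$ with $d(b)=1$.

### Results

The paper [PP] has two main results, one on interpolation and one on comparison. We prove both.

**Theorem A** ([PP, Theorems 2.2 and 2.4]). *For any C\*-algebra $A$ the following are equivalent.*

1. *$A$ has the ideal property.*
2. *Whenever $a_1,a_2,b_1,b_2\in M_\infty(A)^+$ satisfy $a_i\precsim b_j$ for all $i,j$, and $\varepsilon>0$, there are a finite direct sum $p$ of projections of $A$ and an $m\in\mathbb N$ such that*
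$$\langle(a_i-\varepsilon)_+\rangle\le\langle p\rangle\le m\langle b_j\rangle\qquad(i,j=1,2).$$
3. *For every $a\in A^+$ and $\varepsilon>0$ there are such $p$ and $m$ with $\langle(a-\varepsilon)_+\rangle\le\langle p\rangle\le m\langle a\rangle$.*

*Weak Riesz interpolation by projections* is condition (2) with $p$ allowed to be any projection in $M_\infty(A)$. Thus the ideal property implies it.

**Theorem B.** *Let $A$ be a unital C\*-algebra with $QT(A)\neq\emptyset$. If $W(A)$ is almost unperforated, then $A$ has weak strict comparison.*

Theorems 3.6 and 3.7 of [PP] reach this conclusion under three further hypotheses:

* $A$ has the ideal property;
* $A$ has finitely many extremal quasitraces (tracial states, in the AH case);
* $A$ has strict comparison of projections, or is an AH algebra.

### Previous proofs

The only proofs of the Pasnicu–Perera theorems that I know are the original ones.

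Their proof of Theorem A uses the Pedersen ideal, Rørdam's $\varepsilon$–$\delta$ characterization of $\precsim$ [R1], and three comparison results from [KR].

Their proof of the comparison theorem has two stages. The first shows that $a$ lies in the ideal generated by $b$, and it uses all three extra hypotheses. For AH algebras it also uses tensoring with a UHF algebra, Haagerup's theorem on quasitraces, and Pasnicu's comparison theorem for AH algebras of slow dimension growth.

The second stage quotes [R2, Corollary 4.7], which rests on the following result [R2, Proposition 3.2]. In an almost unperforated semigroup, $x\le y$ provided that $x$ lies below a multiple of $y$ and $d(x)<1$ for all states $d$ with $d(y)=1$. The standard proof of this [OPR, Proposition 2.1] combines the Goodearl–Handelman extension theorem for ordered groups [GH], compactness of the state space, and an argument that removes a non-cancellable summand. For treatments within semigroups, see [HL, Appendix A] and [KMP, Theorem 2.14].

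### What is new

For Theorem A, one operator inequality, applied twice, replaces all the quoted results. The proof needs only functional calculus and the fact that inversion reverses order.

For Theorem B, the entire first stage is replaced by the observation that (W1) and (W2) already force $\langle a\rangle$ below a multiple of $\langle b\rangle$. This is what removes the three hypotheses. The second stage is proved directly, without ordered groups, state spaces or cancellation.

The statements of the two lemmas are known, and several of the ideas are borrowed. Lemma 1 is a form of [KR, Proposition 2.7(v)]. Its proof combines a symmetrization like that in [PP, Lemma 2.3] with a cut-down like that in [R1, Section 2]. Lemma 2 is a case of the Hahn–Banach theorems for semigroups [A, K, F], and I prove it by the classical method of minimal sublinear functionals. Extending a state by the value $\infty$ is a device from [R2, Section 3].

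Sections 2 and 3 contain the complete proofs and are independent of each other. Section 4 recovers the remaining theorems of [PP].

## 2. Proof of Theorem A

For a matrix or set of matrices $S$ over $A$, let $I(S)$ be the ideal of $A$ generated by the entries. By the definition of $\precsim$, if $a\precsim b$ then $I(a)\subseteq I(b)$. Scalars below are taken in the unitization.

**Lemma 1.** *Let $S\subseteq M_\infty(A)^+$ be nonempty, let $a\in M_n(I(S))^+$, and let $\varepsilon>0$. Then $(a-\varepsilon)_+\precsim s$ for some finite direct sum $s$ of elements of $S$.*

*Proof.* Finite sums $\sum x_is_iy_i^*$, with $s_i\in S$ and $x_i,y_i$ rectangular matrices over $A$, are dense in $M_n(I(S))$. Choose one within $\varepsilon$ of $a$, and write it as $xsy^*$ with $s=\bigoplus s_i$. With $z=(x+y)/2$ and $w=(x-y)/2$,
$$a-\varepsilon\le \operatorname{Re}(xsy^*)=zsz^*-wsw^*\le zsz^*.$$
Multiplying on both sides by $c=(a-\varepsilon)_+$ gives $c^3\le h$, where $h=(cz)s(cz)^*\precsim s$.

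Finally, $c^3\le h$ implies $c\precsim h$. Indeed, for $\delta>0$ and $v=c^{1/2}(h+\delta)^{-1/2}$,
$$0\le c-vhv^*=\delta\,c^{1/2}(h+\delta)^{-1}c^{1/2}\le\delta\,c\,(c^3+\delta)^{-1}\le\delta^{1/3}.\qquad\square$$

*Proof of Theorem A.* (1)⇒(2). Apply Lemma 1 to $a_i$, with $S$ the set of projections in $I(a_i)$. This gives $(a_i-\varepsilon)_+\precsim p_i$, where $p_i$ is a finite direct sum of such projections. Put $p=p_1\oplus p_2$. Its entries lie in $I(b_j)$, so Lemma 1 with $S=\{b_j\}$ gives
$$\langle p\rangle=\langle(2p-1)_+\rangle\le m_j\langle b_j\rangle$$
for some $m_j$. Take $m=\max(m_1,m_2)$.

(2)⇒(3). Take $a_i=b_j=a$.

(3)⇒(1). Let $J$ be an ideal and $a\in J^+$. Then (3) gives $(a-\varepsilon)_+\in I(p)\subseteq J$. So $(a-\varepsilon)_+$ lies in the ideal generated by the projections of $J$. Letting $\varepsilon\to0$ shows that $a$ does too, and $J^+$ spans $J$. $\square$

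**Remark.** One may instead take $S$ to be the set of all projections in $M_\infty(I(a_i))$. The same proof then shows that $W(A)$ has weak Riesz interpolation by projections *if and only if* each ideal $J$ is generated by the entries of the projections in $M_\infty(J)$.

## 3. Proof of Theorem B

Let $T$ be a submonoid of $W(A)$. A *gauge* on $T$ is an order-preserving, subadditive map $g:T\to[0,\infty)$ with $g(ns)=ng(s)$ for all integers $n\ge0$.

**Lemma 2.** *For every gauge $\rho$ and every $x\in T$ there is an additive gauge $f\le\rho$ with $f(x)=\rho(x)$.*

*Proof.* For a gauge $g$ and $t\in T$, put
$$g_t(s)=\lim_{k\to\infty}\bigl(g(s+kt)-kg(t)\bigr).$$
The sequence starts at $g(s)$, decreases by subadditivity, and is nonnegative because $s+kt\ge kt$. So $0\le g_t\le g$. The map $g_t$ is again a gauge: it clearly preserves order, and computing the limit along $2k$ and along $nk$ gives subadditivity and homogeneity. Shifting $k$ by one gives
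$$g_t(s+t)=g_t(s)+g(t).\tag{$*$}$$

Let $\mathcal F$ be the set of gauges $g\le\rho$ such that $g(s+x)=g(s)+\rho(x)$ for all $s\in T$. By $(*)$, it contains $\rho_x$. The pointwise infimum of a nonempty chain in $\mathcal F$ belongs to $\mathcal F$, so Zorn's lemma gives a minimal element $f$.

For each $t$, the defining identity of $\mathcal F$ passes from $f$ to $f_t$. Hence $f_t=f$ by minimality, and $(*)$ says that $f$ is additive. Taking $s=0$ in the defining identity gives $f(x)=\rho(x)$. $\square$

*Proof of Theorem B.* Let $a,b$ satisfy (W1) and (W2). Put $x=\langle a\rangle$, $y=\langle b\rangle$ and
$$T=\{s\in W(A): s\le my\text{ for some }m\ge1\}.$$
This is a downward closed submonoid of $W(A)$.

Suppose that $f$ is an additive gauge on $T$ with $f(y)>0$. Extend $f/f(y)$ by the value $\infty$ outside $T$. The result is a dimension function taking the value $1$ at $y$. Therefore (W2) gives
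$$x\in T\quad\text{and}\quad f(x)<f(y).\tag{$**$}$$
By (W1), the restriction to $T$ of any $d_\tau$ is such an $f$. Hence $x\in T$.

For $s\in T$, define
$$\rho(s)=\inf\{m/n: m,n\ge1,\ ns\le my\}.$$
This map is order-preserving and homogeneous, and $\rho(y)\le1$. It is subadditive because $ns\le my$ and $n's'\le m'y$ imply $nn'(s+s')\le(mn'+m'n)y$.

Lemma 2 now gives an additive gauge $f\le\rho$ with $f(x)=\rho(x)$. If $f(y)>0$, then $f(x)<f(y)\le1$ by $(**)$. If $f(y)=0$, then $f(x)=0$ because $x\in T$. In both cases $\rho(x)<1$, which means that $nx\le my$ for some $n>m$. Almost unperforation gives $x\le y$. $\square$

**Remark.** This proof identifies weak strict comparison exactly. It holds if and only if $nx\le my$ with $n>m$ implies $x\le y$ *for those $y$ with $d_\tau(y)>0$ for all $\tau\in QT(A)$*. The proof uses only this restricted condition. Conversely, any such pair $x,y$ satisfies (W1) and (W2).

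## 4. The remaining theorems of [PP]

### Ideal membership

Theorem 3.3 and Corollary 3.5 of [PP] form the first stage that Section 3 bypasses. They too have short proofs, with no assumption on the number of extremal quasitraces.

Recall that $A$ has *strict comparison of projections* if $p\precsim q$ for all projections $p,q\in M_\infty(A)$ such that $\tau(p)<\tau(q)$ for every $\tau\in QT(A)$. About AH algebras we need only that they are inductive limits of algebras $A_n$ whose irreducible representations are finite-dimensional.

**Proposition 3.** *Let $A$ be unital and $b\in M_\infty(A)^+$. Suppose that one of the following holds.*

* *(a) $A$ is AH, and $d_\tau(b)>0$ for every tracial state $\tau$.*
* *(b) $A$ has the ideal property and strict comparison of projections, and $d_\tau(b)>0$ for every $\tau\in QT(A)$.*

*Then $I(b)=A$. Consequently, for every $a\in M_\infty(A)^+$ and $\varepsilon>0$ there is an $m$ with $\langle(a-\varepsilon)_+\rangle\le m\langle b\rangle$.*

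*Proof.* (a) We show that every nonzero quotient $D$ of $A$, including $A$ itself, has a tracial state. For large $n$, the image of $A_n$ in $D$ contains an invertible element of $D$, and hence contains $1$. This image has a finite-dimensional irreducible representation, and so has a tracial state. Extend these tracial states to states of $D$. Any weak\* cluster point of the extensions is tracial.

If $I(b)\ne A$, taking $D=A/I(b)$ gives a tracial state on $A$ with $d_\tau(b)=0$, a contradiction.

(b) Given $\tau$, lower semicontinuity gives $\varepsilon>0$ with $d_\tau((b-\varepsilon)_+)>0$. By Lemma 1, some projection $q\in I(b)$ then has $\tau(q)>0$. By compactness of $QT(A)$, there are projections $q_1,\dots,q_k\in I(b)$ and $\delta>0$ with $\sum_i\tau(q_i)\ge\delta$ for all $\tau$. So the direct sum $p$ of enough copies of the $q_i$ satisfies $\tau(p)>1$ for all $\tau$. Hence $1\precsim p$, and $1\in I(b)$.

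The last assertion follows from Lemma 1. $\square$

In particular, under the original hypotheses of [PP], condition (W1) gives $\langle1\rangle\le m\langle b\rangle$ for some $m$. Then $T=W(A)$ in Section 3, so in that setting the proof needs (W2) only for finite-valued dimension functions.

### Tensor products

Let $A$ be any unital C\*-algebra with a tracial state. Let $B$ be a unital, simple, infinite-dimensional AH algebra with no dimension growth. Then $B$ absorbs the Jiang–Su algebra $\mathcal Z$ [TW], and every $\mathcal Z$-absorbing C\*-algebra has almost unperforated Cuntz semigroup [R2, Theorem 4.5]. Since $A\otimes B$ has a tracial state, Theorem B shows that it has weak strict comparison.

This contains [PP, Theorem 3.8]. The original proof quotes the same two results, and I do not claim to simplify them.

### Stable, purely infinite algebras

**Corollary 4** ([PP, Theorem 2.5]). *For a stable, purely infinite C\*-algebra $A$ the following are equivalent.*

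1. *$A$ has the ideal property.*
2. *For each $a\in A^+$ there are projections $p_n\in A$ with $\langle a\rangle=\sup_n\langle p_n\rangle$.*
3. *The same holds with $(\langle p_n\rangle)_n$ increasing.*
4. *For each $a\in A^+$, the ideal $I(a)$ is the closure of the union of an increasing sequence of ideals, each generated by one projection.*

*Proof.* By stability, each projection in $M_\infty(A)$ is equivalent to one in $A$.

(1)⇒(3). Put $c_n=(a-1/n)_+$. Theorem A(3), applied to $c_{n+1}$ with $\varepsilon=\frac1n-\frac1{n+1}$, gives a projection $p_n\in I(c_{n+1})$ with $c_n\precsim p_n$. By the definition of pure infiniteness, $p_n\precsim c_{n+1}\precsim a$. So the classes $\langle p_n\rangle$ increase, and their supremum is $\langle a\rangle$ because $c_n\to a$.

(2)⇒(4). Put $h=\sum2^{-n}p_n$. Then $p_n^3\le2^nh$, so $p_n\precsim h$ by the last step of Lemma 1. Hence $a\precsim h$, and
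$$I(a)\subseteq I(h)\subseteq I(\{p_1,p_2,\dots\})\subseteq I(a).$$
The ideals $I(p_1\oplus\dots\oplus p_n)$ are therefore as required.

The implications (3)⇒(2) and (4)⇒(1) are immediate. $\square$

## References

[A] G. Aumann, *Über die Erweiterung von additiven monotonen Funktionen auf regulär geordneten Halbgruppen*, Arch. Math. 8 (1957), 422–427.

[BH] B. Blackadar and D. Handelman, *Dimension functions and traces on C\*-algebras*, J. Funct. Anal. 45 (1982), 297–340.

[F] B. Fuchssteiner, *Sandwich theorems and lattice semigroups*, J. Funct. Anal. 16 (1974), 1–14.

[GH] K. R. Goodearl and D. Handelman, *Rank functions and $K_0$ of regular rings*, J. Pure Appl. Algebra 7 (1976), 195–216.

[HL] T. F. Hung and H. Li, *Malcolmson semigroups*, arXiv:2201.01432.

[K] R. Kaufman, *Interpolation of additive functionals*, Studia Math. 27 (1966), 269–272.

[KMP] B. K. Kwaśniewski, R. Meyer and A. Prasad, *Type semigroups for twisted groupoids and a dichotomy for groupoid C\*-algebras*, arXiv:2502.17190.

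[KR] E. Kirchberg and M. Rørdam, *Non-simple purely infinite C\*-algebras*, Amer. J. Math. 122 (2000), 637–666.

[OPR] E. Ortega, F. Perera and M. Rørdam, *The corona factorization property, stability, and the Cuntz semigroup of a C\*-algebra*, arXiv:0903.2917.

[PP] C. Pasnicu and F. Perera, *The Cuntz semigroup, a Riesz type interpolation property, comparison and the ideal property*, Publ. Mat. 57 (2013), 359–377; arXiv:1012.5216. Numbering follows the arXiv text.

[R1] M. Rørdam, *On the structure of simple C\*-algebras tensored with a UHF-algebra, II*, J. Funct. Anal. 107 (1992), 255–269.

[R2] M. Rørdam, *The stable and the real rank of $\mathcal Z$-absorbing C\*-algebras*, Internat. J. Math. 15 (2004), 1065–1084.

[TW] A. S. Toms and W. Winter, *$\mathcal Z$-stable ASH algebras*, Canad. J. Math. 60 (2008), 703–720.
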